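\documentclass{amsart}
\usepackage{amssymb,booktabs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\m}[1]{\mathsf{#1}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\RR}{\mathcal{R}}
\renewcommand{\SS}{\mathcal{S}}
\newcommand{\PCP}{\m{PCP}}
\newcommand{\KB}[1]{\ensuremath{\m{KB}_{\m{#1}}}}
\newcommand{\lr}{\leftrightarrow}

\begin{document}

\title{Abstract Completion, Simplified}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The correctness theorem of abstract completion states that a fair run
without persistent equations yields a complete presentation of its input.
We give a short proof that covers finite runs without the encompassment
condition, infinite runs, and ordered completion at once, and that asks
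only for prime critical pairs. It consists of two arguments about single
rewrite steps. The first follows one step through the run. The second shows
that a fixed innermost normalization function is invariant under rewriting.
The proof needs no order on conversions, no multiset extension, and no
critical pair lemma.
\end{abstract}

\maketitle

\section{Introduction}

The completion procedure of Knuth and Bendix~\cite{KB70} turns equations
into rewrite rules and adds critical pairs until the rules are confluent.
Its correctness would be easy to see if rules were never taken back. But
practical procedures do take them back. A critical pair may therefore have
been resolved with rules that are absent from the result, and in an
infinite run the replacements of these rules may disappear in turn.

Huet~\cite{H81} overcame this difficulty for one particular algorithm.
Bachmair, Dershowitz, and Hsiang~\cite{BDH86} replaced the algorithm by an
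inference system and proved all fair runs correct by means of a
well-founded order on conversions. Such \emph{proof orders} also handle
ordered completion~\cite{BDP89} and have become the textbook
method~\cite{BN98}. The simplest proofs that we know of are due to
Hirokawa, Middeldorp, Sternagel, and Winkler~\cite{HMSW19}, building
on~\cite{HMS14,HMSW17}. They label rewrite steps with terms or multisets of
terms, transport labeled conversions to the limit of the run, and conclude
by a special case of decreasing diagrams. The restriction to prime critical
pairs~\cite{KMN88} is obtained by repeated use of a refined critical pair
lemma. Finite runs (\KB{f}), infinite runs (\KB{i}), and ordered completion
(\KB{o}) each receive their own argument. The same technique has since been
applied to left-linear completion modulo equations~\cite{NHM25}.

In this paper we derive these three correctness theorems, with no
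additional hypotheses, from a single proof in two parts.

The first part concerns the run. Suppose an equivalence relation contains
all persistent steps within a downward closed set of terms. We show that it
contains all steps of the run within this set. Indeed, when the equation or
rule behind a violating step is removed, another violating step takes its
place, and this cannot go on forever.

The second part concerns the limit. We fix one way of contracting each
innermost redex. This gives every term $t$ a well-defined normal form
$[t]$, whether or not the limit is confluent. We then prove by induction on
$s$ that $s \to t$ implies $[s] = [t]$. We are free to compare the given
step with an innermost step inside its own redex, so only two cases arise,
and the critical pair in the second case is automatically prime.

Table~\ref{roadmap} shows where the results of~\cite{HMSW19} are recovered.
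The results of that article on canonicity, ground completion, and
completeness are separate from these and are not treated here.

\begin{table}[ht]
\caption{Roadmap.}\label{roadmap}
\begin{tabular}{@{}lll@{}}
\toprule
setting & in \cite{HMSW19} & here \\
\midrule
\KB{f}, finite runs & Theorem 3.8 & Corollary~\ref{cor:finite} \\
\KB{i}, infinite runs & Theorem 6.12 & Corollary~\ref{cor:infinite} \\
\KB{o}, no persistent equations & Theorems 7.10 and 7.17 &
 Corollary~\ref{cor:infinite} \\
\KB{o}, ground-total order & Theorem 7.16 & Theorem~\ref{thm:main} \\
\bottomrule
\end{tabular}
\end{table}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:runs} introduces
the inference system and contains the first part of the proof, and
Section~\ref{sec:correct} contains the second. Each of these two sections
closes with an account of what it owes to earlier work.
Section~\ref{sec:conclusion} compares the proof with its predecessors.

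\section{Preliminaries}\label{sec:prelim}

Our terminology is that of~\cite{BN98,HMSW19}. Besides the existence of
most general unifiers we use two textbook results. One is Newman's
Lemma~\cite{N42}: a terminating and locally confluent relation is
confluent. The other is the well-foundedness of proper encompassment, which
is defined below.

\subsection{Rewrite Systems}

For a set $\EE$ of pairs of terms, $\to_\EE$ is its closure under contexts
and substitutions, $\lr_\EE$ is the symmetric closure of $\to_\EE$, and
$\EE^\pm = \EE \cup \EE^{-1}$. We write $t \downarrow_\EE u$ if $t$ and $u$
have a common reduct. A term rewrite system (TRS) $\RR$ is \emph{confluent}
if $s \to_\RR^* t$ and $s \to_\RR^* u$ imply $t \downarrow_\RR u$, and
\emph{ground-confluent} if this holds for ground $t$ and $u$. In the latter
case we may take $s$ to be ground too, by substituting $t$ for its
variables. A terminating and (ground-)confluent TRS is
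\emph{(ground-)complete}. A complete TRS $\RR$ with
${\lr_\RR^*} = {\lr_\EE^*}$ is a \emph{complete presentation} of $\EE$.

Throughout, $>$ is a fixed \emph{reduction order}, that is, a well-founded
order on terms that is closed under contexts and substitutions. It is
\emph{ground-total} if any two distinct ground terms are comparable. A set
$D$ of terms is \emph{downward closed} if $s \in D$ and $s > t$ imply
$t \in D$. If $s > t$ then every variable of $t$ occurs in $s$, for
otherwise substituting $s$ for such a variable would give
$s > C[s] > C[C[s]] > \cdots$ for some context $C$. In particular, the set
of ground terms is downward closed.

The TRS $\EE^>$ consists of all rules $\ell\sigma \to r\sigma$ with
$\ell \approx r \in \EE^\pm$ and $\ell\sigma > r\sigma$. If
$\RR \subseteq {>}$ then $\EE^> \cup \RR$ and $(\EE \cup \RR)^>$ induce the
same rewrite relation.

We write $s \unrhd t$ if $s$ \emph{encompasses} $t$, that is,
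$s = C[t\sigma]$ for some $C$ and $\sigma$. This is a quasi-order. Its
strict part $\rhd$, \emph{proper encompassment}, is well-founded.

\subsection{Critical Pairs}

\begin{defi}[Prime Extended Critical Pairs]\label{def:pcp}
Let $\ell_1 \approx r_1$ and $\ell_2 \approx r_2$ be variable-disjoint
variants of equations in $\EE^\pm$, let $p$ be a non-variable position of
$\ell_2$, and let $\mu$ be a most general unifier of $\ell_1$ and
$\ell_2|_p$ such that $r_1\mu \not> \ell_1\mu$ and
$r_2\mu \not> \ell_2\mu$. Then $\ell_2[r_1]_p\mu \approx r_2\mu$ is an
\emph{extended critical pair} of $\EE$. It is \emph{prime} if all proper
subterms of $\ell_1\mu$ are normal forms of $\EE^>$. We denote the set of
prime extended critical pairs by $\PCP_>(\EE)$.
\end{defi}

Ordinary critical pairs need no separate treatment. For a TRS
$\RR \subseteq {>}$, the two order conditions say exactly that both rules
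are used from left to right. Hence $\PCP_>(\RR)$ consists of the set
$\PCP(\RR)$ of ordinary prime critical pairs and of pairs that come from
overlapping a rule with its own variant at the root. The latter pairs have
the form $t \approx t$.

\section{Runs and Persistence}\label{sec:runs}

We work with one inference system that contains \KB{f}, \KB{i}, and
\KB{o}.

\begin{defi}[Abstract Completion]\label{def:KB}
The relation $\vdash$ on pairs $(\EE,\RR)$ of a set of equations and a set
of rules is given by the inference rules below. Here $\SS$ stands for
$\EE^> \cup \RR$, and $s \simeq t$ for either $s \approx t$ or
$t \approx s$.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{l@{\qquad}r@{\;\;\vdash\;\;}l@{\qquad}l}
\m{deduce} & (\EE,\RR) & (\EE \cup \{s \approx t\},\RR)
 & \text{if } s \lr_{\EE \cup \RR}^* t \\
\m{orient} & (\EE \uplus \{s \simeq t\},\RR) & (\EE,\RR \cup \{s \to t\})
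 & \text{if } s > t \\
\m{delete} & (\EE \uplus \{s \approx s\},\RR) & (\EE,\RR) & \\
\m{compose} & (\EE,\RR \uplus \{s \to t\}) & (\EE,\RR \cup \{s \to u\})
 & \text{if } t \to_\SS u \\
\m{simplify} & (\EE \uplus \{s \simeq t\},\RR)
 & (\EE \cup \{u \simeq t\},\RR) & \text{if } s \to_\SS u \\
\m{collapse} & (\EE,\RR \uplus \{s \to t\})
 & (\EE \cup \{u \approx t\},\RR) & \text{if } s \to_\SS u
\end{array}
\]
In the last two rules, the step $s \to_\SS u$ uses an instance of a rule
$\ell \to r \in \RR$ or of an equation $\ell \approx r \in \EE^\pm$, so
$s \unrhd \ell$. A $\m{collapse}$ inference, or a $\m{simplify}$ inference
that uses an equation, is called \emph{lax} if $s \rhd \ell$ does not hold.
No other inference is lax.
\end{defi}

The systems of~\cite{HMSW19} are the following restrictions. In \KB{f},
$\m{deduce}$ requires a peak of two $\RR$-steps, and only $\RR$ is used in
place of $\SS$. The system \KB{i} is \KB{f} without lax inferences. In
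\KB{o}, $\m{deduce}$ requires a peak of two $(\EE^\pm \cup \RR)$-steps, and
lax inferences are forbidden.

\begin{defi}[Runs and Fairness]\label{def:run}
A \emph{run} is a finite or infinite sequence
\[
(\EE_0,\RR_0) \vdash (\EE_1,\RR_1) \vdash (\EE_2,\RR_2) \vdash \cdots
\]
with $\RR_0 = \varnothing$ that contains only finitely many lax inferences.
We call $(\EE_i,\RR_i)$ \emph{stage} $i$, and let the last stage of a
finite run repeat forever. We put
\begin{align*}
\EE_\infty &= \bigcup_i \EE_i &
\RR_\infty &= \bigcup_i \RR_i &
\EE_\omega &= \bigcup_i \bigcap_{j \geqslant i} \EE_j &
\RR_\omega &= \bigcup_i \bigcap_{j \geqslant i} \RR_j
\end{align*}
and $\SS_\omega = \EE_\omega^> \cup \RR_\omega$. The members of
$\EE_\omega$ and $\RR_\omega$ are \emph{persistent}. The run is \emph{fair}
if
\[
\PCP_>(\EE_\omega \cup \RR_\omega) \subseteq
{\downarrow_{\SS_\omega}} \cup {\lr_{\EE_\infty}}
\]
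\end{defi}

Thus all finite sequences of \KB{f} and all sequences of \KB{i} and \KB{o}
that start without rules are runs. From now on we fix a run. We abbreviate
$\lr_{\EE_\infty \cup \RR_\infty}$ to $\lr_\infty$ and
$\lr_{\EE_\omega \cup \RR_\omega}$ to $\lr_\omega$.

\begin{lem}\label{lem:sound}
We have $\RR_\infty \subseteq {>}$ and
${\lr_\infty} \subseteq {\lr_{\EE_0}^*}$.
\end{lem}
\begin{proof}
We use induction on the stage. A new rule stems from $\m{orient}$, where
$s > t$, or from $\m{compose}$, where $s > t > u$. The two sides of any new
equation or rule are convertible at the preceding stage.
\end{proof}

The next lemma is the only other place where the inference rules are
inspected. It does not assume fairness.

\begin{lem}[Persistence]\label{lem:persist}
Let $D$ be a downward closed set of terms and let $\sim$ be an equivalence
relation on terms. If $s \lr_\omega t$ implies $s \sim t$ for all
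$s, t \in D$, then so does $s \lr_\infty t$.
\end{lem}
\begin{proof}
Call a step $s \lr_\infty t$ \emph{bad} if $s, t \in D$ and $s \not\sim t$,
and say that it \emph{descends from} $s$ if $s > t$. The equation or rule
used in a bad step is neither persistent nor trivial. So whenever it is
present, it is later removed by an inference other than $\m{delete}$.

We first claim that if $s \lr_\infty t$ is bad, then some bad step descends
from a term $s'$ with $s \geqslant s'$ or $t \geqslant s'$. We use
induction on $(s,t)$, ordered componentwise. If $s$ and $t$ are comparable,
the given step will do. Otherwise the step uses an equation that cannot be
oriented, and this equation must be removed by $\m{simplify}$. Up to
symmetry, that inference yields $s \lr_\infty u \lr_\infty t$ with $s > u$.
One of these two steps is bad. If it is the first we are done, and if it is
the second the induction hypothesis applies.

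Now suppose that a bad step exists. By the claim we can choose a minimal
term $s$ from which a bad step descends. By the claim again,
\begin{equation}\label{eq:below}
v \lr_\infty v' \text{ and } s > v, v' \quad\text{imply}\quad v \sim v'
\end{equation}
Consider a bad step that descends from $s = C[\ell\sigma]$ to
$t = C[r\sigma]$ and uses an equation or rule with sides $\ell$ and $r$
that is present at stage $i$. We call $\ell$ the \emph{pattern} of the
step. Since $s > t$, we cannot have $r > \ell$, so a rule with these sides
must be $\ell \to r$. We show that the next inference that removes this
equation or rule provides a bad step at a later stage, which again descends
from $s$.
\begin{enumerate}
\item[(a)]
Suppose the inference is $\m{orient}$. Then the same step can be made with
the new rule $\ell \to r$.
\item[(b)]
Suppose $\m{compose}$ or $\m{simplify}$ rewrites $r$ to $u$, and let
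$t' = C[u\sigma]$. We have $s > t > t'$ and $t \lr_\infty t'$, so
$t \sim t'$ by~\eqref{eq:below}. Hence the step from $s$ to $t'$ with the
new rule or equation is bad. Its pattern is $\ell$.
\item[(c)]
Suppose $\m{collapse}$ or $\m{simplify}$ rewrites $\ell$ to $u$, and let
$t' = C[u\sigma]$. We have $s > t'$, and the new equation gives
$t \lr_\infty t'$, so $t \sim t'$ by~\eqref{eq:below}. Hence the step from
$s$ to $t'$ is bad. It uses the equation or rule that rewrote $\ell$, which
is still present, and its pattern $\ell'$ satisfies $\ell \unrhd \ell'$.
\end{enumerate}
Repeating this gives an infinite sequence of bad steps at increasing
stages, whose patterns decrease weakly in $\unrhd$. From some point on, no
pattern decreases properly and no inference is lax. Beyond that point, (c)
can only be a $\m{simplify}$ inference that uses a rule. Then both (a) and
(c) pass from an equation to a rule, and no case passes from a rule to an
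equation. So eventually only (b) occurs. But (b) replaces $t$ by a smaller
term, which contradicts the well-foundedness of $>$.
\end{proof}

For finite runs alone, the lemma is immediate by backward induction on the
stage: an inference replaces a step by at most two steps, and their middle
term is smaller than one of the ends. For infinite runs the bound on lax
inferences cannot be dropped.

\begin{exa}
Baader and Nipkow~\cite{BN98} give an infinite sequence of inferences from
the string equations $\m{aba} \approx \m{ab}$ and $\m{bb} \approx \m{b}$ in
which, for every $n \geqslant 1$, the rule $\m{aba} \to \m{ab}^n$ is
collapsed by $\m{aba} \to \m{ab}^{n+1}$ (see
also~\cite[Example~6.1]{HMSW19}). Only $\m{bb} \to \m{b}$ persists. If $D$
contains all terms and $\sim$ is $\lr_\omega^*$, then all steps from
$\m{aba}$ to $\m{ab}^n$ are bad, and case (c) occurs forever with the same
pattern.
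\end{exa}

The statement of Lemma~\ref{lem:persist} is a variant
of~\cite[Corollary~7.9]{HMSW19}, with a downward closed set in place of
multiset labels. The quantities that decrease in its proof are familiar
from proof orders~\cite{BDH86,BDP89}. The saving comes from fixing the term
$s$ first and then following a single step, so that $>$ and $\rhd$ never
have to be merged into one order on terms. That finite runs tolerate lax
inferences was shown by Sternagel and Thiemann~\cite{ST13} and, for ordered
completion, by Sternagel and Winkler~\cite{SW18}.

\section{Correctness for Finite and Infinite Runs}\label{sec:correct}

In this section $\to$ denotes $\to_{\SS_\omega}$. By Lemma~\ref{lem:sound}
this relation is contained in $>$ and hence terminating.

\begin{defi}[Innermost Normalization]
An \emph{innermost redex} is a reducible term whose proper subterms are
normal forms. For every innermost redex $w$ we choose one term $w'$ with
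$w \to w'$; this step necessarily takes place at the root. The relation
$\Rightarrow$ consists of the pairs $(C[w],C[w'])$ for all contexts $C$ and
innermost redexes $w$.
\end{defi}

Note that we do not close $\Rightarrow$ under substitutions.

\begin{lem}\label{lem:nf}
Every term $t$ has a unique $\Rightarrow$-normal form $[t]$.
\end{lem}
\begin{proof}
The relation $\Rightarrow$ terminates because it is contained in $\to$. No
innermost redex properly contains another. So two $\Rightarrow$-steps from
the same term either coincide or take place at parallel positions, in which
case they commute. Newman's Lemma applies.
\end{proof}

In particular, $t \to^* [t]$ for all $t$, and $s \Rightarrow t$ implies
$[s] = [t]$. We can now prove the main theorem.

\begin{thm}\label{thm:main}
For every fair run, $\SS_\omega$ is terminating and the relations
$\lr_{\EE_0}^*$ and $\lr_{\EE_\omega \cup \RR_\omega}^*$ coincide.
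Moreover:
\begin{enumerate}
\item[(i)]
If $\EE_\omega = \varnothing$ then $\RR_\omega$ is a complete presentation
of $\EE_0$.
\item[(ii)]
If $>$ is ground-total then $\SS_\omega$ is ground-complete.
\end{enumerate}
\end{thm}
\begin{proof}
Termination was observed above. Lemma~\ref{lem:persist}, applied to the set
of all terms and the equivalence $\lr_\omega^*$, gives
${\lr_{\EE_0}} \subseteq {\lr_\omega^*}$. Lemma~\ref{lem:sound} gives
${\lr_\omega} \subseteq {\lr_{\EE_0}^*}$. So the two conversion relations
coincide.

Let $T$ be the set of all terms in case (i) and the set of ground terms in
case (ii). In both cases $T$ is downward closed, and every
$\lr_\omega$-step between distinct terms of $T$ is a $\to$-step in one of
the two directions. We show that
\[
s \to t \quad\text{implies}\quad [s] = [t]
\]
for all $s \in T$. This gives confluence on $T$, since any two reducts of
$s \in T$ then rewrite to $[s]$.

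We use induction on $s$ with respect to $>$. Let
$D = \{v \mid s > v\} \subseteq T$. By the induction hypothesis, the two
ends of a $\lr_\omega$-step within $D$ have the same image under
$[\,\cdot\,]$. Lemma~\ref{lem:persist} extends this to all steps of the
run:
\begin{equation}\label{eq:ih}
v \lr_\infty v' \text{ and } s > v, v' \quad\text{imply}\quad [v] = [v']
\end{equation}
Write $s = C[\ell\sigma]$ and $t = C[r\sigma]$ with
$\ell \approx r \in (\EE_\omega \cup \RR_\omega)^\pm$ and
$\ell\sigma > r\sigma$. Being reducible, $\ell\sigma$ contains an innermost
redex $w$, say at position $p$. There are two cases.
\begin{itemize}
\item
Suppose $p$ is at or below a variable position of $\ell$, so $w$ occurs in
$x\sigma$ for a variable $x$ of $\ell$. Let $\tau$ be obtained from
$\sigma$ by replacing this occurrence of $w$ in $x\sigma$ with $w'$. Then
\[
s \Rightarrow^+ C[\ell\tau] \lr_\omega C[r\tau]
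\qquad\text{and}\qquad
t \Rightarrow^* C[r\tau]
\]
Both $C[\ell\tau]$ and $C[r\tau]$ are smaller than $s$, so~\eqref{eq:ih}
yields $[s] = [C[\ell\tau]] = [C[r\tau]] = [t]$.
\smallskip
\item
Suppose $p$ is a non-variable position of $\ell$. Let
$u = C[\ell\sigma[w']_p]$, so that $s \Rightarrow u$. We may assume that
$w = \ell_1\sigma$ and $w' = r_1\sigma$ for a variant $\ell_1 \approx r_1$
of an equation in $(\EE_\omega \cup \RR_\omega)^\pm$ that shares no
variables with $\ell \approx r$. Then $\sigma = \mu\rho$ for a most general
unifier $\mu$ of $\ell_1$ and $\ell|_p$ and some substitution $\rho$. From
$w > w'$ and $\ell\sigma > r\sigma$ we get $r_1\mu \not> \ell_1\mu$ and
$r\mu \not> \ell\mu$. The proper subterms of $\ell_1\mu$ are normal forms,
because their instances under $\rho$ are proper subterms of $w$. Hence
\[
\ell[r_1]_p\mu \approx r\mu \in \PCP_>(\EE_\omega \cup \RR_\omega)
\]
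Applying $\rho$ and $C$ to this pair gives $u \approx t$. By fairness,
$u \downarrow_{\SS_\omega} t$ or $u \lr_{\EE_\infty} t$. Either way $u$ and
$t$ are connected by $\lr_\infty$-steps between terms smaller than $s$,
so~\eqref{eq:ih} yields $[s] = [u] = [t]$.
\qedhere
\end{itemize}
\end{proof}

\begin{exa}
Suppose $\EE_\omega = \varnothing$ and $\RR_\omega$ consists of the rules
\[
\m{f}(\m{a}) \to \m{b} \qquad \m{f}(\m{a}) \to \m{c} \qquad
\m{a} \to \m{d} \qquad \m{f}(\m{d}) \to \m{d} \qquad
\m{b} \to \m{d} \qquad \m{c} \to \m{d}
\]
The proof never compares the first two rules with each other. It compares
each of them with $\m{f}(\m{a}) \Rightarrow \m{f}(\m{d})$, and so it meets
the prime pairs $\m{f}(\m{d}) \approx \m{b}$ and
$\m{f}(\m{d}) \approx \m{c}$ but not the non-prime pair
$\m{b} \approx \m{c}$.
\end{exa}

For runs of \KB{o} with a ground-total order, Theorem~\ref{thm:main} is the
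correctness theorem of ordered completion as stated
in~\cite[Theorems~7.16 and~7.17]{HMSW19}, with the same notion of fairness.
The remaining entries of Table~\ref{roadmap} are phrased with ordinary
critical pairs.

\begin{cor}\label{cor:infinite}
If a run satisfies $\EE_\omega = \varnothing$ and
$\PCP(\RR_\omega) \subseteq {\downarrow_{\RR_\omega}} \cup
{\lr_{\EE_\infty}}$, then $\RR_\omega$ is a complete presentation of
$\EE_0$. In particular, this holds for runs of \KB{i} and \KB{o} with an
arbitrary reduction order.
\end{cor}
\begin{proof}
By the remark after Definition~\ref{def:pcp}, every pair in
$\PCP_>(\RR_\omega)$ is trivial or belongs to $\PCP(\RR_\omega)$. So the
run is fair and Theorem~\ref{thm:main}(i) applies.
\end{proof}

\begin{cor}\label{cor:finite}
Let $(\EE_0,\varnothing) \vdash \cdots \vdash (\EE_n,\RR_n)$ be a sequence
of \KB{f} inferences with $\EE_n = \varnothing$ and
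$\PCP(\RR_n) \subseteq {\downarrow_{\RR_n}} \cup
\bigcup_{i=0}^n {\lr_{\EE_i}}$. Then $\RR_n$ is a complete presentation of
$\EE_0$.
\end{cor}
\begin{proof}
A finite sequence has only finitely many lax inferences. So it is a run,
with $\EE_\omega = \EE_n$ and $\RR_\omega = \RR_n$, and
Corollary~\ref{cor:infinite} applies.
\end{proof}

The ideas of this section have several sources. Selecting a ground system
without overlaps, and then showing by induction that it satisfies all
equations, is the pattern of the model generation method of Bachmair and
Ganzinger~\cite{BG94}. Bofill, Godoy, Nieuwenhuis, and Rubio~\cite{BGNR99}
adapted that method to completion with orders that cannot be made total.
Deriving confluence from the invariance of a normal form function is also
an established technique; see Curien and Ghelli~\cite{CG91}. Induction on
terms was already the tool of Huet~\cite{H81}, the use of conversions below
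the top of a peak goes back to Winkler and Buchberger~\cite{WB86}, and the
primality criterion is due to Kapur, Musser, and Narendran~\cite{KMN88}.
Our contribution is to combine innermost normalization with
Lemma~\ref{lem:persist}, so that one induction with two cases accounts for
primality, removed rules, and ordered rewriting together.

\section{Conclusion}\label{sec:conclusion}

We have proved the correctness of abstract completion for finite runs,
infinite runs, and ordered completion by one argument. It is instructive to
set it beside the development in~\cite{HMSW19}.
Lemma~\ref{lem:persist} does the work of the five lemmata that carry steps
to the limit there (3.7, 6.7, 6.10, 7.7, and 7.8), and it makes the
combined order of Lemmata 2.2 and 2.3 unnecessary. Lemma~\ref{lem:nf} and
the two cases in Theorem~\ref{thm:main} take the place of peak and source
decreasingness (Lemmata 2.5 and 2.9), of the analysis of critical and prime
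peaks (Lemmata 2.12, 2.15, and 2.16), and of its counterpart for ordered
rewriting (Lemmata 7.12 and 7.15). Unlike proof orders, the argument never
assigns a measure to a conversion.

Our proof has not been checked by machine, and a formalization is the
natural next step. We also leave open whether the method extends to
completion modulo equations~\cite{NHM25}, where normal forms are unique
only up to an equivalence.

\begin{thebibliography}{BGNR99}

\bibitem[BDH86]{BDH86}
L.~Bachmair, N.~Dershowitz, and J.~Hsiang.
Orderings for equational proofs.
In \emph{Proc.\ 1st LICS}, pages 346--357, 1986.

\bibitem[BDP89]{BDP89}
L.~Bachmair, N.~Dershowitz, and D.~A. Plaisted.
Completion without failure.
In \emph{Resolution of Equations in Algebraic Structures}, volume~2, pages
1--30. Academic Press, 1989.

\bibitem[BG94]{BG94}
L.~Bachmair and H.~Ganzinger.
Rewrite-based equational theorem proving with selection and simplification.
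\emph{Journal of Logic and Computation}, 4(3):217--247, 1994.

\bibitem[BGNR99]{BGNR99}
M.~Bofill, G.~Godoy, R.~Nieuwenhuis, and A.~Rubio.
Paramodulation with non-monotonic orderings.
In \emph{Proc.\ 14th LICS}, 1999.

\bibitem[BN98]{BN98}
F.~Baader and T.~Nipkow.
\emph{Term Rewriting and All That}.
Cambridge University Press, 1998.

\bibitem[CG91]{CG91}
P.-L. Curien and G.~Ghelli.
On confluence for weakly normalizing systems.
In \emph{Proc.\ 4th RTA}, LNCS 488, pages 215--225, 1991.

\bibitem[HMS14]{HMS14}
N.~Hirokawa, A.~Middeldorp, and C.~Sternagel.
A new and formalized proof of abstract completion.
In \emph{Proc.\ 5th ITP}, LNCS 8558, pages 292--307, 2014.

\bibitem[HMSW17]{HMSW17}
N.~Hirokawa, A.~Middeldorp, C.~Sternagel, and S.~Winkler.
Infinite runs in abstract completion.
In \emph{Proc.\ 2nd FSCD}, LIPIcs 84, pages 19:1--19:16, 2017.

\bibitem[HMSW19]{HMSW19}
N.~Hirokawa, A.~Middeldorp, C.~Sternagel, and S.~Winkler.
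Abstract completion, formalized.
\emph{Logical Methods in Computer Science}, 15(3):19:1--19:42, 2019.
arXiv:1802.08437.

\bibitem[Hue81]{H81}
G.~Huet.
A complete proof of correctness of the Knuth-Bendix completion algorithm.
\emph{Journal of Computer and System Sciences}, 23(1):11--21, 1981.

\bibitem[KB70]{KB70}
D.~E. Knuth and P.~B. Bendix.
Simple word problems in universal algebras.
In \emph{Computational Problems in Abstract Algebra}, pages 263--297.
Pergamon Press, 1970.

\bibitem[KMN88]{KMN88}
D.~Kapur, D.~R. Musser, and P.~Narendran.
Only prime superpositions need be considered in the Knuth-Bendix completion
procedure.
\emph{Journal of Symbolic Computation}, 6(1):19--36, 1988.

\bibitem[New42]{N42}
M.~H.~A. Newman.
On theories with a combinatorial definition of ``equivalence''.
\emph{Annals of Mathematics}, 43(2):223--243, 1942.

\bibitem[NHM25]{NHM25}
J.~Niederhauser, N.~Hirokawa, and A.~Middeldorp.
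Left-linear completion with AC axioms.
\emph{Logical Methods in Computer Science}, 21(2), article 10, 2025.
arXiv:2405.17109.

\bibitem[ST13]{ST13}
C.~Sternagel and R.~Thiemann.
Formalizing Knuth-Bendix orders and Knuth-Bendix completion.
In \emph{Proc.\ 24th RTA}, LIPIcs 21, pages 287--302, 2013.

\bibitem[SW18]{SW18}
C.~Sternagel and S.~Winkler.
Certified ordered completion.
arXiv:1805.10090, 2018.

\bibitem[WB86]{WB86}
F.~Winkler and B.~Buchberger.
A criterion for eliminating unnecessary reductions in the Knuth-Bendix
algorithm.
In \emph{Colloquia Mathematica Societatis J.~Bolyai}, volume~42, pages
849--869, 1986.

\end{thebibliography}

\end{document}
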